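\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\bkk}{{\bar{\mathsf{k}}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\hX}{\hat{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Universal torsors over cubic surfaces]{Universal torsors over cubic surfaces and Kummer threefolds}
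\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit birational model, over the ground field, for universal torsors with a rational point
over any smooth cubic surface in characteristic zero.
Up to a factor $\PP^1$, it is a twisted form of a rational fibration in Kummer threefolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}

Let $\kk$ be a field of characteristic zero.
A basic question about a geometrically rational variety is whether a $\kk$-point forces it to be $\kk$-rational.
For Fano threefolds of geometric Picard rank one this was answered by Kuznetsov and Prokhorov~\cite{KP}.
A much older instance is due to Colliot-Th\'el\`ene and Sansuc~\cite[\S2.8]{CS}:
is every universal torsor with a $\kk$-point over a geometrically rational surface $S$ rational over $\kk$?
When the answer is positive, $R$-equivalence on $S(\kk)$ coincides with rational equivalence,
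and it has finitely many classes if $\kk$ is finitely generated.

For minimal surfaces the current state of the question is as follows:
\begin{itemize}
\item if $K_S^2\ge5$, the surface itself is $\kk$-rational as soon as it has a $\kk$-point;
\item if $K_S^2=4$, the answer is positive, by Colliot-Th\'el\`ene and Skorobogatov~\cite{CSk} for conic bundles
and by Tschinkel and Zhang~\cite{TZ} for del Pezzo surfaces;
\item for every value $K_S^2\le2$ there are counterexamples, found by Scavia, Tschinkel and Zhang~\cite{STZ}.
\end{itemize}
This leaves cubic surfaces.
Their universal torsors have dimension~$9$, and the equations of these torsors are well understood~\cite{BP,LV,SS}.
However, to our knowledge no simpler birational model over $\kk$ was available when the Galois action on the $27$ lines is general.
In this paper we find such a model. The lines do not appear in it at all.

Let $S\subset\PP^3$ be a smooth cubic surface and let $p\in S(\kk)$ be a point that lies on no line of~$S_\bkk$;
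such points exist whenever $S(\kk)\neq\varnothing$.
Projection from $p$ gives a double covering $\operatorname{Bl}_pS\to\PP^2$ branched over a smooth quartic curve~$\Gamma$.
Denote by $\cU\subset\PP^5$ the open set of smooth conics transverse to~$\Gamma$.
The preimages of these conics form a family
\begin{equation*}
\cH\longrightarrow\cU
\end{equation*}
of smooth hyperelliptic curves of genus~$3$.
Each of them carries the hyperelliptic class $\gamma$, of degree~$2$, and the hyperplane class $h$ of $\PP^3$, of degree~$6$.
For each of the two classes $m=h+\gamma$ and $m=4\gamma$ of degree~$8$ we set
\begin{equation*}
\Kum_m:=\Pic^4(\cH/\cU)\big/\big(D\mapsto m-D\big).
\end{equation*}
This is a geometrically irreducible $\kk$-variety of dimension~$8$, fibered over $\cU$ in Kummer threefolds.

\begin{theorem}
\label{theorem:main}
Let $S$ be a smooth cubic surface over a field $\kk$ of characteristic zero, and let $p\in S(\kk)$ lie on no line of $S_\bkk$.
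\begin{enumerate}
\item[(i)]
Every universal torsor $\cT$ over $S$ with $\cT(\kk)\ne\varnothing$ is $\kk$-birational to $\Kum_{h+\gamma}\times\PP^1$.
\item[(ii)]
The variety $\Kum_{4\gamma}$ is $\kk$-birational to a fibration in three-dimensional quadrics over~$\PP^5$.
It is $\kk$-rational if $\Gamma(\kk)\neq\varnothing$, and one can always choose $p$ so that this holds.
\end{enumerate}
\end{theorem}

There is no assumption on the Galois action, and $S$ is not required to be general.

The two Kummer fibrations are twisted forms of each other.
Indeed, let $J[2]$ be the $2$-torsion of $\Pic^0(\cH/\cU)$.
The halves of the class $h-3\gamma$ form a $J[2]$-torsor over~$\cU$, and translation by any such half identifies the two fibrations.
Moreover, $J[2]$ acts on $\Kum_{h+\gamma}$ by translations, and the map $D\mapsto 2D-h+\gamma$ identifies the quotient with $\Kum_{4\gamma}$.
This gives

\begin{corollary}
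\label{corollary:main}
A universal torsor with a $\kk$-point over a smooth cubic surface has a dense open subset
that is a torsor, over an open subset of $\PP^9_\kk$, under a twisted form of $(\mathbb{Z}/2)^6$.
\end{corollary}

Let us stress that Theorem~\ref{theorem:main} does not settle the question of Colliot-Th\'el\`ene and Sansuc for cubic surfaces.
It reduces the question to the effect of one explicit twist of order~$2$ on a rational variety.
We do not know whether $\Kum_{h+\gamma}$ is always stably rational over~$\kk$.

\subsection{The construction}

The torsor $\cT$ is an open subset of the cone over an eightfold $X\subset\PP^{26}$.
We study the double projection of $X$ from a point, that is, the projection from an embedded tangent space.
This is one of the main tools of~\cite{KP}, and in~\cite{TZ} it is the map that gives rationality in degree~$4$.
In degree~$3$ its target is $\PP^{17}$, and the main task is to understand its image.

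In Section~\ref{section:complexes} we attach to every point of $X$ a quadratic line complex in $\PP^3$,
namely a weighted sum of the squares of the $27$ Pl\"ucker vectors.
We show that this complex satisfies ten quadratic equations which involve only $p$ and the equation of~$S$.
In Section~\ref{section:projection} we identify the double projection with $18$ coefficients of the complex,
and prove that already $14$ of them define a birational map onto its image (Theorem~\ref{theorem:projection}).

In Section~\ref{section:kummer} we solve the ten equations.
A solution determines a conic $C$, and the equations say that on the cone over $C$
the equation of $S$ is a quadratic form in only four weighted cubics (Proposition~\ref{proposition:rank4}).
In other words, the corresponding curve of genus~$3$ lies on a quadric of rank~$4$.
The classical correspondence between such quadrics and pairs of pencils~\cite{AM} then produces a point of $\Kum_{h+\gamma}$.

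Part~(ii) of the theorem is proved in Section~\ref{section:untwisted}, using Gram matrices of the quartic $\Gamma$ (cf.~\cite{PSV}).
That section is independent of Sections~\ref{section:complexes}--\ref{section:kummer}.

\section{Preliminaries}
\label{section:preliminaries}

We write $S=\{F=0\}\subset\PP(V)$ and fix a volume form on the four-dimensional space~$V$.
Coordinates on $V$ are called \textsf{unimodular} if they give this volume form up to sign.
We denote by $F(\cdot,\cdot,\cdot)$ the symmetric trilinear form with $F(x,x,x)=F(x)$, and similarly for other forms.
We regard $p$ as a vector in $V$ and put $W=V/\kk p$.
Lines and planes are always taken over $\bkk$, and a plane is identified with a linear form defining it.
For standard facts about the $27$ lines we refer to~\cite[Chapter~9]{Dol}.

\subsection{Universal torsors}

For $x\in S(\kk)$ there is a unique, up to isomorphism, universal torsor $\cT_x$ whose fiber over $x$ has a $\kk$-point~\cite[\S2]{CS}.
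The $\kk$-points of $\cT_x$ are Zariski dense~\cite[Lemma~2.1]{TZ}.

\begin{lemma}
\label{lemma:all-torsors}
Every universal torsor $\cT$ over $S$ with $\cT(\kk)\neq\varnothing$ is $\kk$-birational to $\cT_p$.
\end{lemma}

\begin{proof}
By density, $\cT=\cT_x$ for a general point $x\in S(\kk)$.
Let $p'$ be the third point of $S$ on the line through $x$ and~$p$.
Then $Y=\operatorname{Bl}_{p'}S$ is a del Pezzo surface of degree~$2$, and its Geiser involution swaps $x$ and~$p$.
The pushforward $K_Y^\perp\to\Pic(S_\bkk)$ is an isomorphism of Galois modules.
So the torsors over $Y$ of type $K_Y^\perp\hookrightarrow\Pic(Y_\bkk)$ that are trivial at $x$ and at $p$
agree over $S\setminus\{p'\}$ with $\cT_x$ and $\cT_p$, respectively.
The Geiser involution preserves $K_Y^\perp$, hence it lifts to an isomorphism between their total spaces.
\end{proof}

From now on $\cT=\cT_p$, and $P\in\cT(\kk)$ is a point over~$p$.
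For a line $L\subset S_\bkk$ let $t_L$ be the unique regular function on $\cT_\bkk$ whose divisor is the preimage of $L$ and which satisfies $t_L(P)=1$.
These functions are permuted by the Galois group.
They generate the Cox ring of~$S_\bkk$~\cite{BP}, and the ideal of relations is generated by $81$ quadrics,
three for each of the $27$ pencils of conics~\cite{LV}.
Thus $\cT$ is open in a nine-dimensional cone $\hX\subset\Aff^{27}$ defined over~$\kk$, which spans $\Aff^{27}$ and is smooth at $P=(1,\dots,1)$.
We denote its projectivization by $X\subset\PP^{26}$.
Then $\cT$ is $\kk$-birational to $X\times\PP^1$.

Let $y\colon\cT\to V$ be the lift of $\cT\to S$ with $y(P)=p$.
If a plane $\Pi$ cuts out three lines $L$, $A$, $B$ on~$S$, then
\begin{equation}
\label{eq:triangle}
t_Lt_At_B=\Pi(y)/\Pi(p).
\end{equation}
The tangent vectors at $P$ to the fiber of $\cT\to S$ are the vectors $(D\cdot L)_L$ with $D\in\Pic(S_\bkk)\otimes\bkk$.
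More generally, the torus action shows that the vector field $t\mapsto Dt$, where $(Dt)_L=(D\cdot L)\,t_L$, is tangent to~$\hX$.

Fix three pairwise skew lines $E_1,E_2,E_3$.
Extend them to six pairwise skew lines, and use the standard notation $E_i$, $L_{ij}$, $G_i$ for the $27$ lines.
Let $e_L$ be the coordinate vectors of $\Aff^{27}_\bkk$.
The relations of the Cox ring only involve products $t_At_B$ for pairs of distinct meeting lines, so
\begin{equation}
\label{eq:subspace}
\langle e_{E_1},e_{E_2},e_{E_3}\rangle\subset\hX_\bkk.
\end{equation}
We will use this subspace to check open conditions.

\begin{lemma}
\label{lemma:tangent}
Let $\xi\in T_P\hX_\bkk$. Assume that $\xi_A=\xi_B$ whenever $E_i+A+B$ is a plane section of~$S$ with $i\in\{1,2,3\}$.
Then $\xi$ is a multiple of~$P$.
\end{lemma}

\begin{proof}
The assumption reads $\xi_{L_{ij}}=\xi_{G_j}$ for $i\le3$ and $j\ne i$.
So the sum of the coordinates of $\xi$ takes the same value $\lambda$ on the six plane sections $L_{1a}+L_{2b}+L_{3c}$, where $\{a,b,c\}=\{4,5,6\}$.
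By~\eqref{eq:triangle} these six planes vanish at $dy(\xi)-\lambda p$.
They form a pair of Steiner trihedra, so $F$ is a polynomial in them. Since $S$ is not a cone, they span~$V^\vee$.
Hence $dy(\xi)=\lambda p$, that is, $\xi$ is tangent to the fiber, and $\xi_L=D\cdot L$ for some~$D$.

The five classes $A-B$ attached to $E_1$ span the orthogonal complement of $\langle K_S,E_1\rangle$, so $D\in\langle K_S,E_1\rangle$.
Likewise $D\in\langle K_S,E_2\rangle$. Therefore $D$ is a multiple of~$K_S$.
\end{proof}

\subsection{Quadrics of rank four}

Let $H$ be a smooth hyperelliptic curve of genus~$3$ over an algebraically closed field,
embedded in $\PP^5$ by a class $m$ of degree~$8$.
Its \textsf{scroll} is the union of the lines spanned by the divisors of $|\gamma|$.
Call $D\in\Pic^4(H)$ \textsf{good} if $|D|$ and $|m-D|$ are base point free pencils. A general $D$ is good.
For a good $D$, the products of two bases of these pencils form a $2\times2$ matrix of linear forms on~$\PP^5$.
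Its determinant $G_D$ is a quadric containing~$H$.

\begin{lemma}
\label{lemma:rank4}
\textup{(i)} If $D$ is good and $2D\ne m$, then $G_D$ has rank~$4$ and determines the pair $\{D,m-D\}$.

\textup{(ii)} Any quadric of rank at most~$4$ that contains $H$ but not its scroll is $G_D$ for a good~$D$.
In particular, only finitely many such quadrics have rank less than~$4$.
\end{lemma}

\begin{proof}
(i) If the four products were linearly dependent, the two pencils would map $H$ to the graph of an automorphism of $\PP^1$, so that $D=m-D$.
Thus the rank is~$4$, and the two rulings of $G_D$ cut out the two pencils.

(ii) Since $H$ is irreducible and spans $\PP^5$, the rank is $3$ or~$4$.
Write the quadric as $z_1z_4-z_2z_3$, with $z_2=z_3$ if the rank is~$3$.
The functions $z_1/z_2=z_3/z_4$ and $z_1/z_3=z_2/z_4$ on $H$ define base point free pencils in some classes $D$ and $D'$, and $m-D-D'$ is effective.

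If the first function were constant on the divisors of $|\gamma|$,
a general line of the scroll would lie in a subspace $\{z_1=\lambda z_2,\ z_3=\lambda z_4\}$, hence in the quadric.
The same applies to the second function.
So neither pencil is composed with~$|\gamma|$, and the Castelnuovo--Severi inequality gives $\deg D\ge4$ and $\deg D'\ge4$.
Hence both degrees equal~$4$ and $D+D'=m$.
Finally, $D$ and $D'$ differ from $K_H=2\gamma$, so both pencils are complete.
\end{proof}

\section{Quadratic line complexes}
\label{section:complexes}

In Sections~\ref{section:complexes} and~\ref{section:projection} we work over an algebraically closed extension of~$\kk$.

\subsection{A covariant}

A form $v\in\Lambda^2V^\vee$ gives a map $v\colon V\to V^\vee$ and, by means of the volume form, a map $v^\sharp\colon V^\vee\to V$.
In unimodular coordinates $(x_0,x)$, where $x=(x_1,x_2,x_3)$, we write $v=(\beta,\alpha)$ for the form
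\begin{equation*}
v\big((x_0,x),(y_0,y)\big)=\beta\cdot(x_0y-y_0x)+\alpha\cdot(x\times y).
\end{equation*}
Then the two maps are
\begin{equation}
\label{eq:v-maps}
v(x_0,x)=(-\beta\cdot x,\ x_0\beta+\alpha\times x),
\qquad
v^\sharp(\lambda_0,\lambda)=(-\alpha\cdot\lambda,\ \lambda_0\alpha+\beta\times\lambda).
\end{equation}
Given a second form $v'=(\beta',\alpha')$, put
\begin{equation*}
\langle v,v'\rangle=\alpha\cdot\beta'+\alpha'\cdot\beta,
\qquad
Y=v'^\sharp\circ v,
\qquad
Y'=v^\sharp\circ v'.
\end{equation*}
Then $Y+Y'=-\langle v,v'\rangle\id$. The cubic form
\begin{equation*}
\Psi(v^2,v'^2)(z):=F(Yz,Yz,z)+F(Y'z,Y'z,z)-\tfrac13\langle v,v'\rangle^2F(z),
\qquad z\in V,
\end{equation*}
is quadratic in $v$ and in $v'$, and does not depend on the coordinates.
So it defines a symmetric bilinear map $\Psi$ on the space $\Sym^2(\Lambda^2V^\vee)$ of quadratic line complexes, with values in $\Sym^3V^\vee$.

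If a line $L\subset S$ is given in unimodular coordinates $(x,y,z,w)$ by $z=w=0$, we set
\begin{equation*}
R_L:=\frac{(z\wedge w)^2}{\Res\big(\partial_zF\vert_L,\ \partial_wF\vert_L\big)}\in\Sym^2(\Lambda^2V^\vee).
\end{equation*}
The denominator is the resultant of two binary quadratic forms; it is nonzero because $S$ is smooth.
A change of coordinates with determinant $d_1$ on $L$ and $d_2$ on $V/L$ multiplies $R_L$ by $(d_1d_2)^{\pm4}=1$.
So $R_L$ is well defined.

\begin{lemma}
\label{lemma:lines}
\textup{(i)} If two lines $A,B\subset S$ are equal or skew, then $\Psi(R_A,R_B)=0$.

\textup{(ii)} For each plane $\Pi$ that cuts out three lines on $S$ there is a constant $g_\Pi\ne0$
such that $\Psi(R_A,R_B)=g_\Pi\Pi^3$ for any two distinct lines $A,B\subset S\cap\Pi$.

\textup{(iii)} For each line $L\subset S$ we have $\sum_{\Pi\supset L}g_\Pi\Pi^3=0$, the sum being over the five such planes through~$L$.
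\end{lemma}

\begin{proof}
Let $v$ and $v'$ be decomposable forms with kernels $A$ and~$B$.

(i) If $A=B$, then $Y$, $Y'$ and $\langle v,v'\rangle$ vanish.
If $A$ and $B$ are skew, scale $v$ so that $\langle v,v'\rangle=-1$.
Then $Y$ and $Y'$ are the projectors of the decomposition $V=A\oplus B$.
For $z=a+b$ with $a\in A$ and $b\in B$ we have $F(a)=F(b)=0$, so
\begin{equation*}
F(a,a,z)+F(b,b,z)=F(a,a,b)+F(a,b,b)=\tfrac13F(z).
\end{equation*}

(ii), (iii) Choose unimodular coordinates with $L=\{z=w=0\}$ such that $z=0$ is not one of the five planes.
Let $r_L$ be the resultant in the definition of~$R_L$,
and let $d(\theta)$ be the determinant of the ternary quadratic form $F(x,y,z,\theta z)/z$.
It is a quintic polynomial with simple roots $\theta_1,\dots,\theta_5$, and the five planes are $w-\theta_iz$.
Denote the residual lines in them by $A_i,B_i$. We claim that
\begin{equation}
\label{eq:lagrange}
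\Psi(R_{A_i},R_{B_i})=\Psi(R_L,R_{A_i})=\Psi(R_L,R_{B_i})=-\frac{(w-\theta_iz)^3}{6\,r_L\,d'(\theta_i)}.
\end{equation}
By continuity in $F$ we may assume that $L$, $A_i$, $B_i$ have no common point.
We make a unimodular change of coordinates which keeps $z$ and replaces $w$ by $w-\theta_iz$; it preserves $r_L$ and $d'(\theta_i)$.
We can choose it so that
\begin{equation*}
F=\kappa\,xyz+wQ,\qquad A_i=\{w=x=0\},\qquad B_i=\{w=y=0\}.
\end{equation*}
Let $Q_x,Q_y,Q_z$ be the coefficients of $x^2,y^2,z^2$ in~$Q$.
The resultants for $A_i$, $B_i$, $L$ are $\kappa^2Q_yQ_z$, $\kappa^2Q_xQ_z$, $\kappa^2Q_xQ_y$, and $d'(\theta_i)=-\kappa^2Q_z/4$.
For $v=w\wedge x$ and $v'=w\wedge y$, the maps $Y$ and $Y'$ are $\pm w\cdot(0,0,1,0)$.
Hence $\Psi(v^2,v'^2)=\frac23Q_zw^3$ and
\begin{equation*}
\Psi(R_{A_i},R_{B_i})=\frac{2w^3}{3\kappa^4Q_xQ_yQ_z}.
\end{equation*}
This is symmetric in $x,y,z$ and equals the right side of~\eqref{eq:lagrange}, which proves the claim and part~(ii).
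Part~(iii) follows because $\sum_i\theta_i^j/d'(\theta_i)=0$ for $0\le j\le3$.
\end{proof}

Let $\partial_p$ denote the derivative in the direction~$p$. For $t,t'\in\Aff^{27}$ define
\begin{equation*}
R(t):=\sum_Lt_LR_L,
\qquad
\Theta(t,t'):=\tfrac13\,\partial_p\Psi\big(R(t),R(t')\big)\in\Sym^2V^\vee.
\end{equation*}
By Lemma~\ref{lemma:lines}, if $A_\Pi,B_\Pi$ are the lines residual to $L$ in a plane $\Pi$, then
\begin{equation}
\label{eq:theta-line}
\Theta(e_L,\xi)=\sum_{\Pi\supset L}g_\Pi\,\Pi(p)\,(\xi_{A_\Pi}+\xi_{B_\Pi})\,\Pi^2.
\end{equation}

\begin{proposition}
\label{proposition:ten}
We have $\Theta(t,t)=0$ for all $t\in\hX$.
A vector $\xi$ lies in $T_P\hX$ if and only if $\Theta(e_L,\xi)=0$ for all~$L$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:lines} we have $\Theta(t,t)=2\sum_LQ_L(t)$, where
\begin{equation*}
Q_L(t)=\sum_{\Pi\supset L}g_\Pi\,\Pi(p)\,t_{A_\Pi}t_{B_\Pi}\,\Pi^2.
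\end{equation*}
On $\cT$ formula~\eqref{eq:triangle} gives $t_LQ_L(t)=\sum_{\Pi\supset L}g_\Pi\Pi(y)\Pi^2$.
This vanishes, being a derivative of the identity in Lemma~\ref{lemma:lines}(iii).

The squares $\Pi^2$ span the three-dimensional space $\Sym^2L^\perp$.
So the coordinates of $Q_L$ are three independent quadrics, namely the relations attached to the pencil of conics residual to~$L$.
Thus the $Q_L$ generate the ideal of $\hX$, and~\eqref{eq:theta-line} is the differential of $Q_L$ at~$P$.
\end{proof}

\subsection{The ten equations in coordinates}
\label{subsection:coordinates}

Choose unimodular coordinates $(x_0,x)$ with $p=(1,0)$, so that $x$ is a coordinate vector on~$W$. Write
\begin{equation*}
F=3x_0^2\,l(x)+3x_0\,q(x,x)+c(x,x,x).
\end{equation*}
Any complex $R$ is a sum of squares $v^2$, where $v=(\beta,\alpha)$ runs through a finite list.
It is described by the three matrices
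\begin{equation*}
s=\sum\beta\beta^{\mathsf T},\qquad b=\sum\alpha\beta^{\mathsf T},\qquad r=\sum\alpha\alpha^{\mathsf T}.
\end{equation*}
Here $s$ is a quadratic form on $W$ and $b$ is an endomorphism of~$W$.
If $R=R(t)$, then $\tr b=0$, since $\alpha\cdot\beta=0$ for decomposable forms.
We also put
\begin{equation*}
\rho=\sum l(\alpha)\,\alpha\in W,\qquad\sigma=\sum q(\alpha,\alpha);
\end{equation*}
both are linear in~$r$.
Let $F_{ijk}$ be the coefficient of the monomial $x_ix_jx_k$ in~$F$.

\begin{proposition}
\label{proposition:equations}
\textup{(i)} The quadric $\partial_p\Psi(R,R)$ depends only on $(s,b,\rho,\sigma)$.
If it vanishes and $s$ is nondegenerate, then $\rho$ and $\sigma$ are determined by $(s,b)$.

\textup{(ii)} Assume that $\partial_p\Psi(R,R)=0$, that $s$ is the identity matrix, and that $b=\diag(b_1,b_2,b_3)$ with $b_1+b_2+b_3=0$.
Then the equations
\begin{gather}
\label{eq:A}
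b_1b_2(b_1-b_2)F_{003}+b_1b_2F_{012}-b_1F_{113}+b_2F_{223}-(b_1-b_2)F_{333}=0,
\\
\label{eq:B}
b_2b_3F_{011}-\tfrac13(b_2-b_3)F_{123}=\sigma
\end{gather}
hold, as well as those obtained from them by cyclic permutations of $1,2,3$.
\end{proposition}

\begin{proof}
For $v=(\beta,\alpha)$ and $v'=(\beta',\alpha')$ set
\begin{gather*}
a=\alpha\cdot\beta',\qquad a'=\alpha'\cdot\beta,\qquad\delta=a-a',\\
\mu=\beta'\times\beta,\qquad\nu=\alpha'\times\alpha,\qquad N=\alpha\beta'^{\mathsf T}-\alpha'\beta^{\mathsf T}.
\end{gather*}
By~\eqref{eq:v-maps}, for $z=(x_0,x)$ we have $Yz=Z-az$ and $Y'z=-Z-a'z$, where
\begin{equation*}
Z=(\delta x_0-\nu\cdot x,\ Nx+x_0\mu).
\end{equation*}
Therefore
\begin{equation*}
\tfrac12\Psi(v^2,v'^2)(z)=F(Z,Z,z)-\delta F(Z,z,z)+\tfrac13(\delta^2+aa')F(z).
\end{equation*}
The coefficients of $x_0^3$, $x_0^2$ and $x_0$ in this expression are
\begin{align*}
\psi_3&=\delta\,l(\mu)+q(\mu,\mu),\\
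\psi_2&=aa'\,l(x)+\delta\,l(Nx)-2(\nu\cdot x)\,l(\mu)+2q(\mu,Nx)+c(\mu,\mu,x),\\
\psi_1&=-2(\nu\cdot x)\,l(Nx)-2(\nu\cdot x)\,q(\mu,x)+q(Nx,Nx)+aa'\,q(x,x)\\
&\qquad+2c(\mu,Nx,x)-\delta\,c(\mu,x,x).
\end{align*}
The equation $\partial_p\Psi(R,R)=0$ means that $\sum\psi_j=0$ for $j=1,2,3$, where we sum over all ordered pairs $(v,v')$ from the list.
The matrix $r$ enters only three of the resulting terms:
\begin{align*}
\sum\delta\,l(Nx)&=2s(\rho,x)-2l(b^2x),\\
\sum(\nu\cdot x)\,l(Nx)&=2\det(x,bx,\rho),\\
\sum q(Nx,Nx)&=2\sigma\,s(x,x)-2q(bx,bx).
\end{align*}
This proves the first claim of~(i).
If $s$ is nondegenerate, the equation $\sum\psi_2=0$ determines $\rho$, and then $\sum\psi_1=0$ determines~$\sigma$.

Under the assumptions of~(ii), the remaining sums are
\begin{gather*}
\sum aa'=\tr(b^2),\qquad\sum\delta\mu=0,\qquad\sum\mu\mu^{\mathsf T}=2\id,\\
\sum\mu\nu^{\mathsf T}=2\adj b,\qquad\sum\mu_iN_{jk}=2\epsilon_{ikj}b_j,
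\end{gather*}
where $\epsilon$ is the Levi-Civita symbol and $\adj b=b^2-\frac12\tr(b^2)\id$ is the adjugate of~$b$.
Write $l_i$, $q_{ij}$, $c_{ijk}$ for the components of the symmetric tensors $l$, $q$, $c$.
The coefficient of $x_3$ in $\sum\psi_2$ gives
\begin{equation*}
\rho_3=3b_1b_2\,l_3-2(b_1-b_2)q_{12}-(c_{113}+c_{223}+c_{333}).
\end{equation*}
The coefficients of $x_1x_2$ and $x_1^2$ in $\sum\psi_1$ give
\begin{gather*}
(b_1-b_2)\rho_3+2(b_1^2+b_1b_2+b_2^2)q_{12}+(b_3-b_1)c_{113}+(b_2-b_3)c_{223}=0,\\
\sigma-3b_2b_3\,q_{11}+2(b_2-b_3)c_{123}=0.
\end{gather*}
Eliminating $\rho_3$ from the first of these equations, we get
\begin{equation*}
3b_1b_2(b_1-b_2)l_3+6b_1b_2q_{12}-3b_1c_{113}+3b_2c_{223}-(b_1-b_2)c_{333}=0,
\end{equation*}
which is~\eqref{eq:A}. The second one is~\eqref{eq:B}.
The whole computation is invariant under cyclic permutations.
\end{proof}

\section{Double projection from a point}
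\label{section:projection}

We keep the coordinates of~\S\ref{subsection:coordinates} and regard $s$, $b$, $\rho$, $\sigma$ as linear functions of $t\in\Aff^{27}$, by means of $R=R(t)$.
Consider the quadratic form
\begin{equation}
\label{eq:conic}
C(x):=s(bx,x)=\tfrac12\sum_{v,v'}\langle v,v'\rangle\,(\beta\cdot x)(\beta'\cdot x)
\end{equation}
on~$W$.
Since $\beta=v(p,\cdot)$, the forms $s$ and $C$ do not depend on the choice of~$x_0$.

\begin{lemma}
\label{lemma:general}
For general $t\in\hX$ the form $s$ is nondegenerate, the conic $C$ belongs to $\cU$,
and the endomorphism $s^{-1}C$ has three distinct eigenvalues.
\end{lemma}

\begin{proof}
These conditions are open, so it suffices to check them on the subspace~\eqref{eq:subspace}.
There $R=\sum_{i=1}^3t_iv_i^2$, where $v_i$ has kernel $E_i$, and $\beta_i$ defines the plane spanned by $p$ and~$E_i$.
The forms $\beta_i$ are independent: otherwise a line through $p$ would meet all three $E_i$, and so would lie on~$S$.
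We have
\begin{equation*}
s=\sum t_i\beta_i^2,\qquad C=\sum_{i<j}t_it_j\langle v_i,v_j\rangle\beta_i\beta_j,\qquad\langle v_i,v_j\rangle\ne0.
\end{equation*}
So for general $t_i$ the form $s$ is nondegenerate, and $C$ is a general conic through three fixed non-collinear points.
Such a conic is smooth. It is transverse to $\Gamma$ away from these points by Bertini's theorem, and also at these points, because its tangent directions there vary.
Finally, as $t_3\to0$ the eigenvalues of $s^{-1}C$ tend to $0$ and $\pm\frac12\langle v_1,v_2\rangle\sqrt{t_1t_2}$, which are distinct.
\end{proof}

\begin{theorem}
\label{theorem:projection}
The map $t\mapsto(s,b,\rho,\sigma)$ is the projection from $T_P\hX$.
The further projection
\begin{equation*}
X\dashrightarrow\PP^{13},\qquad t\longmapsto(s:b),
\end{equation*}
is birational onto its image.
\end{theorem}

\begin{proof}
Let $\xi$ be a vector at which $s,b,\rho,\sigma$ vanish.
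Polarizing Proposition~\ref{proposition:equations}(i), we get $\Theta(\cdot,\xi)=0$, so $\xi\in T_P\hX$ by Proposition~\ref{proposition:ten}.
These are $6+8+3+1=18$ linear conditions on $\xi$, while $\dim T_P\hX=9$. This proves the first claim.

Let $t\in\hX$ be general, and let $t+\xi\in\hX$ have the same $s$ and $b$ as~$t$. We must show that $\xi=0$.
By Propositions~\ref{proposition:ten} and~\ref{proposition:equations}(i) the two points also have the same $\rho$ and~$\sigma$.
Hence $\xi\in T_P\hX$ and $\Theta(\cdot,\xi)=0$.
Differentiating the equation $\Theta(t,t)=0$ along the torus action, we obtain $\Theta(t,Dt)=0$ on~$\hX$.
Comparing this equation at $t$ and at $t+\xi$ gives
\begin{equation}
\label{eq:linear}
\Theta(t,D\xi)=0\qquad\text{for all }D\in\Pic(S_\bkk).
\end{equation}

Consider~\eqref{eq:linear} as a linear system for $\xi\in T_P\hX$ depending on~$t$.
For every $t$ it has the solution $\xi=P$, by~\eqref{eq:theta-line} and Lemma~\ref{lemma:lines}(iii).
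Let us solve it for $t=e_{E_1}+e_{E_2}+e_{E_3}$.
The term $\Theta(e_{E_i},D\xi)$ lies in $\Sym^2E_i^\perp$.
These three subspaces are independent: we can write $V^\vee=U_1\otimes U_2$ with $E_i^\perp=u_i\otimes U_2$,
and then $\Sym^2E_i^\perp=u_i^2\otimes\Sym^2U_2$.
So each term vanishes.
Take a plane section $E_i+A+B$, cut out by $\Pi$, and let $D=A$.
Then~\eqref{eq:theta-line} reduces to $g_\Pi\Pi(p)(\xi_B-\xi_A)\Pi^2$, so $\xi_A=\xi_B$.
By Lemma~\ref{lemma:tangent} the only solutions are the multiples of~$P$.
By semicontinuity the same is true for general~$t$.

Thus $\xi=\lambda P$.
Suppose $\lambda\neq0$. Every quadric containing $\hX$ vanishes at $t$, $P$ and $t+\lambda P$, so $t\in T_P\hX$.
This is false for general $t$, since $\hX$ spans $\Aff^{27}$. Hence $\xi=0$.
\end{proof}

\section{The Kummer fibration}
\label{section:kummer}

\subsection{Cubics on a quadric cone}
\label{subsection:cone}

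Let $C\in\cU$ be a geometric point, and write $C=\PP(U)$ with $\dim U=2$.
The cone over $C$ with vertex $p$ is the weighted plane $\PP(1,1,2)$, with coordinates $u\in U$ and~$x_0$.
Its blowup at $p$ is the Hirzebruch surface $\mathbb F_2$, with fiber $f$, negative section $e$ and hyperplane class $e+2f$.
The fiber $H$ of $\cH$ over $C$ is the strict transform of the section of the cone by~$S$, and has class $2e+6f$.

The weighted forms of degree~$3$ constitute the six-dimensional space $H^0(\mathbb F_2,e+3f)$.
It restricts injectively to $H$, hence it is identified with $H^0(H,h+\gamma)$.
Under the corresponding embedding in $\PP^5$ the surface $\mathbb F_2$ is the scroll of~$H$.
So, if a tensor $G\in\Sym^2H^0(H,h+\gamma)$ multiplies out to the restriction of $F$ to the cone,
then $G$ is a quadric that contains $H$ but not its scroll.

\subsection{Solving the ten equations}

Let $t\in\hX$ be a geometric point as in Lemma~\ref{lemma:general}, and let $C$ be the conic~\eqref{eq:conic}.
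Adding a linear form $\lambda\cdot x$ to $x_0$ changes each $\alpha$ by $\pm\lambda\times\beta$.
This changes the matrix $sb$ by $\pm s[\lambda]s$, where $[\lambda]$ is the matrix of the cross product with~$\lambda$.
Hence there is a unique choice of $x_0$ for which $sb$ is symmetric, that is, $b=s^{-1}C$.
We make this choice and rescale $t$ so that $\det s=1$.
In a suitable basis $w_1,w_2,w_3$ of $\{x_0=0\}\cong W$ of determinant~$1$ we then have
\begin{equation*}
s=\id,\qquad b=\diag(b_1,b_2,b_3),\qquad C=\sum b_ix_i^2,\qquad b_1+b_2+b_3=0,\qquad b_1b_2b_3\neq0.
\end{equation*}

Choose a linear map $x\mapsto\hat x$ from $W$ to the traceless endomorphisms of a two-dimensional space $U$ such that $\hat x^2=C(x)\id$.
It is unique up to conjugation and sign, and $x\mapsto\ker\hat x$ identifies the conic with $\PP(U)$.
The endomorphisms $\varepsilon_i=\hat w_i$ anticommute and satisfy $\varepsilon_i^2=b_i$.
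The product $\omega=\varepsilon_1\varepsilon_2\varepsilon_3$ is a scalar with $\omega^2=-b_1b_2b_3$.
For $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ put
\begin{equation*}
\tau=\sum b_i\lambda_i,\qquad
a_\lambda=\sum\lambda_ix_i\varepsilon_i,\qquad
y_\lambda=a_\lambda-\tau\,\omega^{-1}x_0\ \in\ V^\vee\otimes\End(U).
\end{equation*}
We define
\begin{equation*}
M\subset H^0(H,h+\gamma)
\end{equation*}
to be the span of the coordinates of all the vectors $y_\lambda u$.
For $\lambda=(1,1,1)$ we get $y_\lambda u=\hat xu$, which vanishes on the cone. So $\dim M\le4$.

\begin{proposition}
\label{proposition:rank4}
We have $\dim M=4$, and there is a unique $G\in\Sym^2M$ that multiplies out to the restriction of $F$ to the cone over~$C$.
\end{proposition}

\begin{proof}
Identify $\End(U)$ with $U\otimes U$ by a symplectic form.
On the cone we have $\hat x=u\otimes u$, so $y_\lambda u\otimes y_{\lambda'}u=y_\lambda\,\hat x\,\adj(y_{\lambda'})$.
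Thus the products of elements of $M$ span the same space as the entries of the matrices
\begin{equation*}
-y_\lambda\,\hat x\,\adj(y_{\lambda'})
=a_\lambda\hat xa_{\lambda'}+\frac{x_0}{\omega}\big(\tau'a_\lambda\hat x-\tau\hat xa_{\lambda'}\big)+\frac{\tau\tau'x_0^2}{b_1b_2b_3}\,\hat x.
\end{equation*}
We expand these in the basis $\id,\varepsilon_1,\varepsilon_2,\varepsilon_3$, using $\varepsilon_1\varepsilon_2=\omega\varepsilon_3/b_3$ and its cyclic permutations.
For $\lambda=\lambda'=(\lambda_1,\lambda_2,0)$ the coefficient of $\varepsilon_3$ is
\begin{equation*}
f_\lambda=\frac{\tau^2}{b_1b_2b_3}\,x_0^2x_3+\frac{2\tau(\lambda_1-\lambda_2)}{b_3}\,x_0x_1x_2-b_1\lambda_1^2\,x_1^2x_3-b_2\lambda_2^2\,x_2^2x_3.
\end{equation*}
For $\lambda=(1,0,0)$ and $\lambda'=(0,1,0)$ the coefficient of $\id$ is a nonzero multiple of
\begin{equation*}
f_0=b_3\,x_1x_2x_3+x_0(x_1^2-x_2^2).
\end{equation*}

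The $19$ cubic monomials other than $x_0^3$ fall into four groups:
\begin{equation*}
\{x_0x_1^2,\ x_0x_2^2,\ x_0x_3^2,\ x_1x_2x_3\},\qquad
\{x_0^2x_3,\ x_0x_1x_2,\ x_1^2x_3,\ x_2^2x_3,\ x_3^3\},
\end{equation*}
and the two cyclic permutations of the second group.
By Propositions~\ref{proposition:ten} and~\ref{proposition:equations}(ii), the cubic $F$ satisfies~\eqref{eq:A}, \eqref{eq:B} and their cyclic permutations.

On the first group the three equations~\eqref{eq:B} impose two independent conditions, after eliminating~$\sigma$.
The cubics $x_0C$ and $f_0$ satisfy them, with $\sigma=b_1b_2b_3$ and $\sigma=\frac13b_3(b_1-b_2)$, respectively.
So they span the space of solutions.

On the second group~\eqref{eq:A} is one nontrivial condition, and $x_3C$ satisfies it.
For $f_\lambda$ the left side of~\eqref{eq:A} equals
\begin{equation*}
\frac{\tau}{b_3}\Big((b_1-b_2)\tau+2b_1b_2(\lambda_1-\lambda_2)+b_3(b_1\lambda_1-b_2\lambda_2)\Big)
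=\frac{\tau}{b_3}(b_1+b_2+b_3)(b_1\lambda_1-b_2\lambda_2)=0.
\end{equation*}
The quadratic forms $\tau^2,\lambda_1^2,\lambda_2^2$ are independent, so the $f_\lambda$ span a three-dimensional space.
It does not contain $x_3C$, since no $f_\lambda$ involves~$x_3^3$.
Hence $x_3C$ and the $f_\lambda$ span the four-dimensional space of solutions.

We conclude that, modulo $C$, the cubic $F$ lies in the image of $\Sym^2M$.
This image has dimension at least $1+3\cdot3=10$.
So $\dim M=4$ and the multiplication map is injective on $\Sym^2M$.
\end{proof}

\begin{lemma}
\label{lemma:recover}
The subspace $M$ does not depend on the choices made.
The conic $C$ and the subspace $M$ together determine the point $(s:b)\in\PP^{13}$.
\end{lemma}

\begin{proof}
The multiplication map $V^\vee\otimes U^\vee\to H^0(H,h+\gamma)$ is onto, and its kernel is spanned by the two rows of~$\hat x$.
So the preimage of $M$ is the six-dimensional space spanned by the rows of the matrices~$y_\lambda$.
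Let $\mathfrak M\subset V^\vee\otimes\End(U)$ be the twelve-dimensional space of matrices with rows in this preimage.
It is the left $\End(U)$-module generated by the~$y_\lambda$.
Each $y=y_\lambda$ satisfies
\begin{equation*}
\sum y(w_i)\,\varepsilon_i+\omega\,y(p)=0.
\end{equation*}
These are four independent linear conditions, so they define~$\mathfrak M$.
Therefore, to give $M$ is the same as to give the tensor
\begin{equation*}
\varkappa=\sum w_i\otimes\varepsilon_i+\omega\,p\otimes\id\ \in\ V\otimes\End(U)
\end{equation*}
up to right multiplication by an element of $\mathrm{GL}(U)$.

The tensor $\varkappa$ does not depend on the $s$-orthonormal basis $w_i$ of determinant~$1$, and it changes sign together with~$\hat x$.
The only remaining choice is to multiply $t$ by a cube root of unity~$\zeta$.
This multiplies $s$ and $\hat x$ by $\zeta$ and preserves $\omega$, hence it preserves~$\varkappa$.
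This proves the first claim.

Now let $(s',b')$ give the same conic and the same~$M$.
Then $C'=\mu^2C$ for some scalar $\mu$, we may take $\hat x'=\mu\hat x$, and $\varkappa'=\varkappa g$ for some $g\in\mathrm{GL}(U)$.
Regard $\varkappa$ and $\varkappa'$ as isomorphisms $V^\vee\to\End(U)$.
Both take $p^\perp$ onto the space of traceless endomorphisms, so $g$ is a scalar.
The preimage of $\id$ is a multiple of $x_0$, so the normalized coordinates $x_0$ agree.
The restrictions to $p^\perp$ show that $s'$ is proportional to~$s$, and after rescaling by a cube root of unity we have $s'=s$.
Then
\begin{equation*}
\varkappa'=\mu\sum w_i\otimes\varepsilon_i+\mu^3\omega\,p\otimes\id.
\end{equation*}
This is proportional to $\varkappa$ only if $\mu^2=1$. Hence $C'=C$ and $b'=b$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}(i)}

By Lemma~\ref{lemma:all-torsors} it is enough to show that $X$ is $\kk$-birational to $\Kum_{h+\gamma}$.
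To a general point $t\in X$ we have attached a conic $C\in\cU$, a subspace $M$ and a quadric $G\in\Sym^2M$.
By Theorem~\ref{theorem:projection} and Lemma~\ref{lemma:recover} the pair $(C,M)$ determines~$t$.
By~\S\ref{subsection:cone} the quadric $G$ contains $H$ but not its scroll.
So $G=G_D$ for a good class $D$, by Lemma~\ref{lemma:rank4}(ii).

Suppose $G$ had rank~$3$ for general~$t$.
For each $C$ there are only finitely many such quadrics, and for each of them the subspaces $M$ with $G\in\Sym^2M$ form a~$\PP^2$.
So the pairs $(C,M)$ would depend on at most $5+2=7$ parameters, whereas $\dim X=8$.

Thus $G$ has rank~$4$, so it determines both $M$ and the pair $\{D,h+\gamma-D\}$.
We obtain an assignment
\begin{equation*}
t\longmapsto\big(C,\{D,h+\gamma-D\}\big)\in\Kum_{h+\gamma}.
\end{equation*}
It is generically injective, because its value determines $G$ up to a scalar, hence $M$, hence~$t$.
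The construction makes sense over any algebraically closed extension of~$\kk$, in particular at the geometric generic point of~$X$.
Since it is independent of all choices, it commutes with the automorphisms of such a field over~$\kk$.
So it is a rational map defined over~$\kk$.
Both varieties are geometrically irreducible of dimension~$8$ and the characteristic is zero, so the map is birational.
\qed

\section{Rationality of the untwisted fibration}
\label{section:untwisted}

\subsection{Gram tensors}

Let $\Delta\in\Sym^4W^\vee$ be the equation of $\Gamma$, so that $\operatorname{Bl}_pS$ is given by $\eta^2=\Delta$.
Put $\Sigma=\Sym^2W^\vee$.
A \textsf{Gram tensor} of $\Delta$ is an element $G\in\Sym^2\Sigma$ that multiplies out to~$\Delta$.
Equivalently, it is a symmetric bilinear form on $\Sigma^\vee=\Sym^2W$ with $G(x^2,x^2)=\Delta(x)$.
The Gram tensors form a six-dimensional affine space~$\cG$.
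Any two of them differ by a quadratic form $n\mapsto\tr(A\adj n)$, where $A$ is a symmetric $3\times3$ matrix.

\begin{lemma}
\label{lemma:gram}
The loci of tensors of rank $3$, $4$, $5$ in $\cG$ have dimension at most $0$, $3$, $5$, respectively.
On any five-dimensional component of the last locus, the map $G\mapsto\ker G$ to $\PP(\Sigma^\vee)=\PP^5$ is birational.
\end{lemma}

\begin{proof}
The tensors of rank $3$, $4$, $5$ in $\Sym^2\Sigma$ form smooth varieties of dimensions $15$, $18$,~$20$.
Consider the multiplication map from such a variety to $\Sym^4W^\vee\cong\Aff^{15}$.
At a tensor with image $I\subset\Sigma$ its differential has image $I\cdot\Sigma$.
For a Gram tensor of $\Delta$ the linear system $I$ has no base points, since $\Gamma$ is smooth.
So $I$ contains a regular sequence of three conics, and $I\cdot\Sigma=\Sym^4W^\vee$.
This gives the dimensions.

Let $G$ have kernel spanned by $n\in\Sym^2W$.
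The other Gram tensors annihilating $n$ correspond to the matrices $A$ orthogonal to the image of the differential of $\adj$ at~$n$.
This differential has rank~$6$ if $n$ has rank~$3$, and rank~$4$ if $n$ has rank~$2$.
So in the first case $n$ determines~$G$.

Now suppose $n=xy$ is degenerate.
Since $G(x^2,xz)=\Delta(x,x,x,z)$ for all $z$ and $\Gamma$ is smooth, $x$ and $y$ are not proportional.
Moreover, $\Delta(x,x,x,y)=\Delta(x,y,y,y)=0$.
These equations define two distinct divisors in $\PP^2\times\PP^2$, each of which is a $\PP^1$-bundle over $\PP^2$, hence irreducible.
So such $n$ depend on at most two parameters, and the corresponding $G$ on at most four.
The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}(ii)}

Let $C\in\cU$ be a geometric point, let $H$ be the corresponding curve, and let $\iota$ be its hyperelliptic involution. Then
\begin{equation*}
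H^0(H,4\gamma)=\Sigma/\langle C\rangle\oplus\langle\eta\rangle.
\end{equation*}
For $D\in\Pic^4(H)$ we have $4\gamma-D=\iota^*D$.
Let $D$ be general, let $f_0,f_1$ be a basis of its sections, and write $\bar f_i=\iota^*f_i$.
The anti-invariant section $f_0\bar f_1-f_1\bar f_0$ equals $\lambda\eta$, and $\lambda\neq0$ because $|D|$ is not composed with~$|\gamma|$.
So, up to a scalar, $G_D=\bar G-\eta^2$, where
\begin{equation*}
\bar G=\lambda^{-2}\Big((f_0\bar f_1+f_1\bar f_0)^2-4(f_0\bar f_0)(f_1\bar f_1)\Big)\in\Sym^2\big(\Sigma/\langle C\rangle\big).
\end{equation*}
The tensor $\bar G$ multiplies out to $\Delta\vert_C$.
By Lemma~\ref{lemma:rank4}(i) it has rank~$3$ and determines the pair $\{D,4\gamma-D\}$.

The tensors in $\Sym^2(\Sigma/\langle C\rangle)$ that multiply out to $\Delta\vert_C$ form an affine space of dimension $15-9=6$.
Reduction modulo $C$ maps $\cG$ to this space injectively, because a nonzero tensor $C\cdot C'$ multiplies out to a nonzero quartic.
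So $\bar G$ lifts to a unique $G\in\cG$, which has rank at most~$5$.
We have obtained a $\kk$-birational map from $\Kum_{4\gamma}$ onto an eight-dimensional variety of pairs $(C,G)$.

Let us determine the rank of $G$ for a general pair, using Lemma~\ref{lemma:gram}.
If it is~$3$, the pairs depend on at most $5$ parameters.
If it is~$4$, then $C$ lies in the image of $G$, and the pairs depend on at most $3+3$ parameters.
So the rank is~$5$.
It drops by two modulo $C$ exactly when $C=G(n,\cdot)$ for a point $n$ of the smooth three-dimensional quadric
\begin{equation*}
\{G(n,n)=0\}\subset\PP(\Sigma^\vee/\ker G).
\end{equation*}
By a dimension count, our variety is birational to the family of these quadrics over a five-dimensional component of the rank~$5$ locus.
This component is defined over $\kk$, being the closure of the image of $\Kum_{4\gamma}$, and it is $\kk$-birational to $\PP^5$ by Lemma~\ref{lemma:gram}.

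If $o\in\Gamma(\kk)$, then $G(o^2,o^2)=\Delta(o)=0$, and $o^2\notin\ker G$ since $\Gamma$ is smooth.
So $n=o^2$ is a section of the quadric fibration, and $\Kum_{4\gamma}$ is $\kk$-rational.

It remains to choose~$p$.
Take a point $o\in S(\kk)$ on no line.
The tangent plane section of $S$ at $o$ is an irreducible cubic curve singular at $o$, so its $\kk$-points are dense.
Let $p\ne o$ be one of them that lies on no line of~$S_\bkk$.
The line through $p$ and $o$ is tangent to $S$ at $o$, so it defines a $\kk$-point of~$\Gamma$.
\qed

\end{document}
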